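\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Poi}{\mathsf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{An Entropy Formula for the Optimal Delay\\ of Constrained Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of a constrained queueing network says which arrival rates can be served. We give a corresponding description of how long jobs must wait, for wireless networks with an arbitrary interference graph and for buffered circuit switched networks with arbitrary routes. In the wireless model, the smallest achievable geometric mean of the delay is $e^{H}$, where $H$ is the relative entropy per packet of the product-form distribution on schedules. In the circuit switched model, where calls cannot be preempted, it is $e^{J}$, where $J$ is a minimal Fisher information. At any load $\rho\in[1/2,1)$, both formulas are exact up to a factor polynomial in $1/(1-\rho)$ and in the logarithm of the network size. For wireless networks we describe the whole region of per-queue delays, and we give a necessary and sufficient condition for the ordinary mean delay to be bounded independently of network size. As an application, circuit switched networks whose routes have two links admit bounded mean delay at every load below capacity, whereas with three links this can be impossible for every algorithm.
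\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60K25, 68M20; secondary 94A17.\\
\emph{Keywords.} Scheduling, delay, wireless network, buffered circuit switched network, product-form distribution, relative entropy, Fisher information.

\section{Introduction}

A network scheduler decides which of the waiting packets or calls may use a set of shared resources. It is judged by how much traffic it can carry and by how long that traffic waits. Tassiulas and Ephremides \cite{TE} answered the first question. The rates that can be carried form the convex hull of the feasible schedules, and the maximum weight algorithm carries every rate in its interior. This paper is about the second question. Given a network and its arrival rates, what is the smallest delay that any algorithm can achieve?

We work in the two models studied by Shah and Shin \cite{SS}. In a wireless network, packets wait at the vertices of an interference graph, and the vertices that transmit together must form an independent set. In a buffered circuit switched network, a call needs a circuit on every link of its route and keeps these circuits for a random time. A call in progress cannot be interrupted, so the scheduler cannot jump between schedules at will.

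Building on \cite{RSS}, Shah and Shin stabilized both models with a distributed algorithm that tracks a product-form distribution on schedules; Jiang and Walrand \cite{JW} used the same distribution for wireless networks. The underlying goal was small queues over the largest possible range of rates. These results settle the range, but delay has proved harder. Algorithms of this type can have very large delay \cite{BBL}, and making them more responsive can destroy stability \cite{GBW}. Shah, Tse and Tsitsiklis \cite{STT} showed that, under a complexity assumption, no polynomial-time algorithm has low delay on all interference graphs. That result concerns running time and leaves open what delay is possible.

Good upper bounds on delay are known in special situations. These include a fraction of the capacity region \cite{Neely,JLNSW}, networks with geometric structure \cite{SS10,LM}, and the slotted input-queued switch \cite{NMC,SWZ,AW}. For a general graph, the available upper bounds grow with the number of queues or of facets of the capacity region \cite{SWZ}. The usual lower bounds replace each bottleneck by a single server \cite{GS,SWZ}, and so ignore the difficulty of finding compatible packets. For the circuit switched model we know of no delay bound that holds on the whole capacity region and is independent of network size, even for a crossbar.

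\subsection{Contributions}

We express the optimal delay of both models through convex programs over distributions on schedules. Consider the distributions whose mean is the arrival rate vector $\lambda$, and compare them with independent Poisson variables having the same means. Let $H(\lambda)$ be the least relative entropy per job; it is attained by the product-form distribution. Let $J(\lambda)$ be the least Fisher information per job. We prove the following.

\begin{itemize}
\item The optimal geometric mean of the delay is $e^{H(\lambda)}$ in the wireless model and $e^{J(\lambda)}$ in the circuit switched model, up to a factor polynomial in $1/(1-\rho)$ and in the logarithm of the network size (Corollary \ref{cor:formula}). These quantities can be powers of the network size, and the formulas then give the exact exponent. Knowledge of future arrivals does not improve it.
\item In the wireless model the achievable vectors of per-queue delays are described by one entropy inequality for each set of queues (Theorem \ref{thm:w}). This determines which classes of networks have bounded \emph{mean} delay (Corollary \ref{cor:mean}).
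\item In every circuit switched network, the mean delay of a route can be made roughly the reciprocal of its acceptance probability in an associated loss network (Theorem \ref{thm:c}). With two-link routes this gives size-independent mean delay at every load below capacity. With three-link routes no algorithm can do so in general (Theorem \ref{thm:routes}).
\end{itemize}

The lower bounds rest on one observation. If the jobs served together all arrived within the last $D$ time units, then the schedule is a subset of a random set of density $D\lambda$, so it cannot have much less entropy than such a subset. The algorithms reverse this argument. They sample the schedule using the record of past arrivals as their source of random bits. An event that is $r$ times more likely than an arrival is generated by reading about $r$ time units of the record, and this reading is what causes delay.

Several ideas come from elsewhere. The link between spread-out distributions and subsets of random sets is central to the theory of thresholds \cite{FKNP}. A cost of the form $h+\log h$ for simulating a distribution is familiar from \cite{HJMR,LE}, and our per-queue region has the shape of the Slepian--Wolf region \cite{SW}. Lemma \ref{lem:thin} is essentially known \cite{Wu,Yu}. The three-link example combines standard gadgets \cite{GJ,PY} with induced matchings in the hypercube; induced matchings play a similar role in lower bounds for streaming algorithms \cite{GKK}.

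\subsection{Organization}

Section \ref{sec:setup} defines the models, the performance metric and the two information measures. Section \ref{sec:main} describes the algorithms and states the results. Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:proofs} proves the two main theorems and Section \ref{sec:cons} proves their consequences. Section \ref{sec:disc} discusses what remains open.

\section{Setup}\label{sec:setup}

There are $n$ queues with arrival rates $\lambda_i>0$. We write $|x|=\sum_i x_i$ and let $\be_i$ be the $i$th unit vector. Logarithms are natural, $\Ent$ is Shannon entropy and $\KL$ is relative entropy. Constants in $O(\cdot)$ are absolute. In each model the set of schedules $\Omega\subset\Z_+^n$ is finite, is closed downward and contains the unit vectors.

\subsection{Wireless Network}

The queues are the vertices of a graph $G$, and $\Omega$ consists of the indicator vectors of its independent sets. We use the slotted form of the model. At each time $s=0,1,\dots$ a packet arrives at queue $i$ with probability $\lambda_i$, independently over queues and times. Slot $t$ is the interval $(t-1,t)$. In each slot the scheduler picks $\sigma\in\Omega$ and may transmit one packet from each queue with $\sigma_i=1$. A packet that arrives at time $s$ and is transmitted in slot $t>s$ has delay $t-s$. Our proofs apply unchanged to any downward closed $\Omega\subset\{0,1\}^n$.

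\subsection{Buffered Circuit Switched Network}

Each link $u$ has a positive integer capacity $C_u$, and queue $i$ feeds a route $R_i$, which is a set of links. If $z_i$ is the number of calls in progress on route $i$, then $z$ must lie in
\[
\Omega=\Big\{z\in\Z_+^n:\ \sum_{i:\,u\in R_i}z_i\le C_u\ \text{ for every link } u\Big\}.
\]
Calls arrive in independent Poisson processes and wait until they are set up. A call then holds its circuits for an exponential time of mean one, which the scheduler can neither foresee nor interrupt. A call that arrives at time $s$ and is set up at time $t$ has delay $1+t-s$, its waiting time plus its mean holding time. We put
\[
M=\max_i\sum_{u\in R_i}C_u ,
\]
and we put $M=1$ in the wireless model.

\subsection{Scheduling Algorithm \& Performance Metric}

The capacity region is the convex hull of $\Omega$. The \emph{load} $\rho=\rho(\lambda)$ is the least $r$ such that $\lambda/r$ lies in it, and we assume $\rho<1$. The network starts empty. An algorithm may know the network and $\lambda$, may randomize, and may serve the jobs of a queue in any order. Our algorithms use only the past. Our lower bounds also hold for algorithms that know all future arrivals.

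For a job that arrives before time $T$, let $d_T$ be its delay with $t$ replaced by $\min\{t,T\}$. Summing over such jobs of queue $i$, define
\[
D_i=\limsup_{T\to\infty}\frac{\E\sum d_T}{\lambda_iT},\qquad
L_i=\limsup_{T\to\infty}\frac{\E\sum\log d_T}{\lambda_iT},\qquad
L=\frac1{|\lambda|}\sum_i\lambda_iL_i .
\]
Thus $D_i$ is the mean delay of queue $i$ and $e^{L_i}$ is its geometric mean delay. By Jensen's inequality, $e^{L_i}\le D_i$. Let $L^*(\lambda)$ be the infimum of $L$ over all algorithms.

A job that arrived before $T-\sqrt T$ and still waits at time $T$ has $\log d_T\ge\frac12\log T$. Hence
\begin{equation}\label{eq:thr}
L_i<\infty\quad\Longrightarrow\quad
\E[\text{number of jobs of queue $i$ that enter service by time }T]=\lambda_iT-o(T).
\end{equation}

\subsection{Two Information Measures}

Let $\Poi_x$ be the law of independent Poisson variables with means $x_i>0$. For a distribution $\mu$ on $\Omega$, put
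\[
c_i(z)=\frac{(z_i+1)\,\mu(z+\be_i)}{\mu(z)} .
\]
These are the birth rates that make $\mu$ reversible when every job leaves at rate one. With $\phi(r)=r\log r-r+1$, the relative entropy and the Fisher information of $\mu$ are
\[
\cH_x(\mu)=\KL(\mu\,\|\,\Poi_x),\qquad
\cJ_x(\mu)=\sum_i x_i\,\E_\mu\,\phi(c_i/x_i).
\]
We set $\cJ_x(\mu)=\infty$ unless the support of $\mu$ is closed downward, in which case $\E_\mu c_i=\E_\mu z_i$. Both functionals are convex and lower semicontinuous in $\mu$. For fixed $\mu$, both are smallest when $x$ is the mean of $\mu$. Taking minima over all $\mu$ with mean $\lambda$, define
\[
H(\lambda)=\frac1{|\lambda|}\min_\mu\cH_\lambda(\mu),\qquad
J(\lambda)=\frac1{|\lambda|}\min_\mu\cJ_\lambda(\mu).
\]

In the wireless model, let $\mu_U$ be the marginal of $\mu$ on a set $U$ of queues. If $\mu$ has mean $\lambda$, then
\begin{equation}\label{eq:HU}
\cH_\lambda(\mu_U)=\sum_{i\in U}\lambda_i\log(e/\lambda_i)-\Ent(\mu_U).
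\end{equation}
The \emph{entropy region} $\cR(\lambda)$ is the set of $h\in\mathbb R_+^n$ for which some $\mu$ with mean $\lambda$ satisfies
\[
\sum_{i\in U}\lambda_ih_i\ \ge\ \cH_\lambda(\mu_U)\qquad\text{for every set } U .
\]

Finally, every $x>0$ with $\rho(x)<1$ is the mean of a unique product-form distribution
\begin{equation}\label{eq:pf}
\pi(z)=\frac1Z\prod_i\frac{\nu_i^{z_i}}{z_i!},\qquad z\in\Omega,
\end{equation}
because the mean map of an exponential family is onto the interior of the convex hull of its support \cite{WJ}. This is the stationary law of the loss network with offered rates $\nu_i$ \cite{Kelly}. Its \emph{acceptance probabilities} are $p_i(x)=\pi(z+\be_i\in\Omega)$. For $\mu=\pi$ we have $c_i(z)=\nu_i\one\{z+\be_i\in\Omega\}$, and therefore $x_i=\nu_ip_i(x)$.

\section{Main Result: Optimal Delay and Algorithms That Attain It}\label{sec:main}

Both algorithms aim at the slightly larger rates $x=(1+\eps)\lambda$ and are built from a distribution $\mu$ with mean $x$. Each queue records its arrivals on \emph{tapes}, which are read from the oldest unread position onward. A job is served at the moment it is read, and the scheduler never looks at the unread part of a tape. The \emph{level} of a number $r\ge0$ is the least integer $k\ge 0$ with $r\le e^k$.

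\subsection{Algorithm for Wireless Network}\label{ssec:algw}

In each slot the scheduler draws an order of the queues from a fixed distribution, to be chosen in the proof. It then samples $\sigma$ from $\mu$ one coordinate at a time. When queue $i$ is reached, let $m_i$ be the conditional probability that $\sigma_i=1$ given the earlier coordinates, and let $k_i$ be the level of $m_i/x_i$. Put
\[
\alpha_{ik}=\E\big[(m_i/x_i)\one\{k_i=k\}\big],\qquad\text{so that}\qquad\sum_k\alpha_{ik}=1 .
\]
Queue $i$ has one tape for each $k$ with $\alpha_{ik}>0$. At each integer time it forms a \emph{cell}, which holds the arriving packet or is empty. It appends the cell to tape $k$ with probability $\alpha_{ik}$, independently of the content. If $m_i=0$ then $\sigma_i=0$. Otherwise $\sigma_i$ is decided as follows.
\begin{itemize}
\item[$\circ$] Read cells from tape $k_i$ until a packet is found, but before each cell give up with probability $\gamma$. Choose $\gamma$ so that a packet is found with probability $m_i$. If the tape runs out, continue with simulated Bernoulli$(\lambda_i)$ cells.
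\item[$\circ$] Set $\sigma_i=1$ if a packet is found, and transmit it if it is real. Otherwise set $\sigma_i=0$.
\end{itemize}

\subsubsection{Delay Optimality}

\begin{theorem}\label{thm:w}
Consider any wireless network.
\begin{enumerate}
\item[(a)] For every algorithm with all $L_i$ finite, the vector with entries $L_i+\log(2+L_i)+2$ belongs to $\cR(\lambda)$.
\end{enumerate}
Now let $0<\eps\le1$ satisfy $(1+\eps)\rho\le1$, and let $h\in\cR((1+\eps)\lambda)$.
\begin{enumerate}
\item[(b)] The algorithm above, for a suitable $\mu$ and random order, has finite mean delays and
\[
L_i\le h_i+\log(3+h_i)+\log(1/\eps)+5\qquad\text{for every } i .
\]
\item[(c)] A variant with one tape per queue has $D_i\le\exp\big(4(h_i+3)/\eps\big)$ for every $i$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm for Buffered Circuit Switched Network}\label{ssec:algc}

Let $\cJ_x(\mu)<\infty$. Let $k_i(z)$ be the level of $c_i(z)/x_i$, and put $\alpha_{ik}=\E_\mu[(c_i/x_i)\one\{k_i=k\}]$. Each call of route $i$ is recorded at its arrival time on tape $k$ with probability $\alpha_{ik}$. A tape is thus a Poisson process of rate $\lambda_i\alpha_{ik}$.

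Time is cut into frames of length $\tau=4(1+\log M)/\eps$. Route $i$ is \emph{clear} if no call set up in an earlier frame still uses one of its links. The scheduler maintains a virtual configuration $W\in\Omega$ of real and fictitious calls. Fictitious calls use no circuits and end at rate one.
\begin{itemize}
\item[$\circ$] At the start of each frame, replace $W$ by a new sample from $\mu$, all of whose calls are fictitious.
\item[$\circ$] While route $i$ is clear, read its tape $k=k_i(W)$ at speed $c_i(W)/(\lambda_i\alpha_{ik})$, using only the part recorded before the frame began. Set up each call that is read and add it to $W$.
\item[$\circ$] If route $i$ is not clear, or that part of the tape is exhausted, add fictitious calls on route $i$ at rate $c_i(W)$ instead. Remove calls from $W$ when they end.
\end{itemize}
When a call is set up, all real calls on its links belong to $W$, and $W+\be_i\in\Omega$ because $c_i(W)>0$. So the capacity constraints are respected.

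There is also a \emph{distributed version}, based on the product form \eqref{eq:pf} with mean $x$. It has no frames and one tape per route. Route $i$ reads its tape at speed $\nu_i/\lambda_i$ whenever all its links have a free circuit. If it has caught up with the present, it sets up arriving calls at once, together with dummy calls at rate $\nu_i-\lambda_i$. Dummy calls do hold circuits, as in \cite{SS}.

\subsubsection{Delay Optimality}

\begin{theorem}\label{thm:c}
Consider any buffered circuit switched network, and let $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] Every algorithm satisfies
\[
J((1-\eps)\lambda)\le L+2\log(2+L)+\log(1/\eps)+O(1).
\]
\end{enumerate}
Now suppose that $x=(1+\eps)\lambda$ has load less than one.
\begin{enumerate}
\item[(b)] With $\mu$ attaining $J(x)$, the algorithm above has finite mean delays and
\[
L\le J(x)+\log(3+J(x))+\log\frac{1+\log M}{\eps^2}+7 .
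\]
\item[(c)] With $\mu$ of product form and one tape per route, it has $D_i\le 28(1+\log M)/(\eps^2p_i(x))$ for every $i$.
\item[(d)] The distributed version has $D_i\le1+5t_{\rm rel}/(\eps\,p_i(x))$ for every $i$, where $t_{\rm rel}$ is the inverse spectral gap of the loss network.
\end{enumerate}
\end{theorem}

\subsection{Consequences}

\begin{corollary}\label{cor:formula}
Let $1/2\le\rho<1$. Let $F=H$ in the wireless model and $F=J$ in the circuit switched model. Then
\[
L^*(\lambda)=F(\lambda)+O\Big(\log\log(3nM)+\log\frac1{1-\rho}\Big).
\]
\end{corollary}

For example, let $G$ be the complete graph on $2k$ vertices with a perfect matching removed. Let $\lambda_i=\rho/k$ with $\rho\in(1/2,1)$ fixed. The largest entropy of a distribution with mean $\lambda$ lies between $\log k$ and $\log(3k+1)$. By \eqref{eq:HU}, the optimal geometric mean delay is $k^{1-1/(2\rho)+o(1)}$.

Now realize the same schedules in the circuit switched model, with one unit link for each edge of $G$. By convexity we may take $\mu$ symmetric, with mass $q_j$ on the schedules of size $j$. Then $q_2=2\rho-1+q_0$ and
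\[
\cJ_\lambda(\mu)=q_1\log\frac{q_1}{2\rho q_0}+2q_2\log\frac{2kq_2}{\rho q_1}.
\]
The choice $q_0=1/\log k$ is optimal to leading order, and the optimal geometric mean delay is $k^{2-1/\rho+o(1)}$. Here the lack of preemption squares the delay. Lemma \ref{lem:pf} below bounds this effect in general.

We turn to the ordinary mean delay. Let $D^*(\lambda)$ be the infimum of $\max_iD_i$ over all algorithms. In the wireless model, define
\[
\bar H(\lambda)=\min_\mu\ \max_{U\ne\emptyset}\ \frac{\cH_\lambda(\mu_U)}{\sum_{i\in U}\lambda_i},
\]
where $\mu$ ranges over the distributions with mean $\lambda$.

\begin{corollary}\label{cor:mean}
In every wireless network, with $\eps$ as in Theorem \ref{thm:w},
\[
\frac{\bar H(\lambda)-3}2\ \le\ \log D^*(\lambda)\ \le\ \frac{4\big(\bar H((1+\eps)\lambda)+3\big)}{\eps}.
\]
Hence, over any class of interference graphs, $D^*$ is uniformly bounded at each load below one if and only if $\bar H$ is.
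\end{corollary}

\begin{theorem}\label{thm:routes}
\begin{enumerate}
\item[(a)] For every $\rho<1$ there is a constant $C(\rho)$ with the following property. In every circuit switched network whose routes have at most two links, $D^*(\lambda)\le C(\rho)$ whenever the load is at most $\rho$. For a crossbar, in which each route consists of an input link and an output link, one may take $C(\rho)=800/(1-\rho)^4$.
\item[(b)] There are constants $\rho_0<1$ and $c>0$, and arbitrarily large networks with unit capacities, routes of at most three links and load at most $\rho_0$, in which every algorithm has $e^L\ge(\log n)^c$. This remains true if the networks are operated in slotted time, as wireless networks.
\end{enumerate}
\end{theorem}

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Thinning}

For $s\in[0,1]$, let $\mu_s$ be the law obtained from $\mu$ by keeping each job independently with probability $s$.

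\begin{lemma}\label{lem:thin}
For any $\mu$ and $x$ we have $\cH_x(\mu)\le\cJ_x(\mu)$. Moreover, for $0<r\le p<1$,
\[
\cH_x(\mu)-\cH_{px}(\mu_p)\ \ge\ \frac{1-p}{r}\,\cJ_{rx}(\mu_r).
\]
\end{lemma}

\begin{proof}
Let $N_s$ be a vector of independent Poisson processes with rates $x$, and let $f_1=\mu/\Poi_x$. The density of $\mu_s$ with respect to $\Poi_{sx}$ is $f_s(y)=\E f_1(y+N_1-N_s)$. It satisfies
\[
\partial_sf_s(y)=-\sum_ix_i\big(f_s(y+\be_i)-f_s(y)\big).
\]
Put $\psi(s)=\cH_{sx}(\mu_s)=\E[f_s(N_s)\log f_s(N_s)]$. This function is continuous on $[0,1]$, and $\psi(0)=0$. For $0<s<1$, differentiation gives
\[
\psi'(s)=\sum_ix_i\,\E\Big[f_s(N_s)\,\phi\Big(\frac{f_s(N_s+\be_i)}{f_s(N_s)}\Big)\Big]=\frac{\cJ_{sx}(\mu_s)}s .
\]
The pair $(f_s(N_s),f_s(N_s+\be_i))$ is a martingale, and $(a,b)\mapsto a\,\phi(b/a)$ is convex. So the middle expression is nondecreasing in $s$, and at $s=1$ it equals $\cJ_x(\mu)$. Integrating over $[0,1]$ and over $[p,1]$ gives the two claims.
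\end{proof}

\subsection{The Product-Form Distribution}

\begin{lemma}\label{lem:pf}
Let $\pi$ be the distribution \eqref{eq:pf} with mean $\lambda$, and put $B=|\lambda|^{-1}\sum_i\lambda_i\log(1/p_i(\lambda))$. Then $\pi$ attains $H(\lambda)$, and $H(\lambda)=B+1-(\log Z)/|\lambda|$. If $\eps>0$ and $(1+\eps)\rho\le1$, then
\[
H(\lambda)\le J(\lambda)\le B\le(1+1/\eps)\,H((1+\eps)\lambda)+\eps .
\]
\end{lemma}

\begin{proof}
If $\mu$ has mean $x$, then
\[
\cH_x(\mu)=\KL(\mu\,\|\,\pi)+\sum_ix_i\log(\nu_i/x_i)+|x|-\log Z .
\]
Taking $x=\lambda$ gives the first two claims, and shows that $\log Z\le|\lambda|(B+1)$. Taking $x=(1+\eps)\lambda$ then gives
\[
\cH_x(\mu)\ge|\lambda|\big(\eps B+\eps-(1+\eps)\log(1+\eps)\big)\ge|\lambda|\,\eps(B-\eps),
\]
which implies the last inequality. The other two follow from Lemma \ref{lem:thin} and $\cJ_\lambda(\pi)=|\lambda|B$.
\end{proof}

\subsection{Tapes and a Drift Criterion}\label{ssec:tapes}

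Our algorithms depend on the arrivals only through the parts of the tapes already read. Given the scheduler's information, the unread parts are therefore independent Bernoulli sequences or Poisson processes. In particular, reading a Poisson tape of rate $a$ at speed $v$ produces calls at rate $av$; this is the usual random time change \cite[Chapter 6]{EK}. The waiting jobs are exactly the unread ones. So the expected number of jobs waiting on a tape is its density of jobs times its expected unread length. We bound that length with the following standard estimate.

\begin{lemma}\label{lem:drift}
Let $\theta_{j+1}=(\theta_j-S_j)_++A_j$, where all variables are nonnegative, $\theta_0$ is bounded and $\theta_j$ is $\cF_j$-measurable. Suppose that $\E[S_j-A_j\mid\cF_j]\ge\beta>0$ and $\E[S_j^2+A_j^2\mid\cF_j]\le v$. Then $\limsup_N N^{-1}\sum_{j<N}\E\theta_j\le v/(2\beta)$.
\end{lemma}

\begin{proof}
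Take expectations in $\theta_{j+1}^2\le\theta_j^2-2\theta_j(S_j-A_j)+S_j^2+A_j^2$ and sum over $j$.
\end{proof}

\subsection{Two Coding Estimates}

For $\ell\ge0$, let $g_\ell$ be the distribution on $\{1,2,\dots\}$ proportional to $a^{-1-1/(1+\ell)}$. Its normalizing sum is at most $2+\ell$, so
\begin{equation}\label{eq:code}
\log\frac1{g_\ell(a)}\le\Big(1+\frac1{1+\ell}\Big)\log a+\log(2+\ell).
\end{equation}

\begin{lemma}\label{lem:levels}
Let $X\ge0$ take finitely many values, with $\E X=1$ and $\E[X\log X]\le h$. Put $\alpha_k=\E[X\one\{X\text{ has level }k\}]$. Then
\[
\sum_kk\alpha_k\le h+2,\qquad\sum_k\alpha_k\log(e^k/\alpha_k)\le h+\log(3+h)+3 .
\]
\end{lemma}

\begin{proof}
The level of $X$ is at most $1+(\log X)_+$, and $X(\log X)_+\le X\log X+1$. This gives the first bound. The second follows because a distribution on $\Z_+$ with mean $a$ has entropy at most $1+\log(1+a)$.
\end{proof}

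\section{Proofs of Theorems \ref{thm:w} \& \ref{thm:c}}\label{sec:proofs}

\subsection{Proof Plan}

The first two steps prove the lower bounds. In the wireless model we bound the entropy of a single schedule. In the circuit switched model we bound the relative entropy of a whole trajectory. Departures dissipate relative entropy at a rate given by the Fisher information, and new calls must replace what is lost. The last two steps analyze the algorithms by treating each tape as a single queue and averaging over the levels.

\subsection{Formal Proof}

\subsubsection{Step One: Lower Bound for the Wireless Network}

We prove Theorem \ref{thm:w}(a). Let $\sigma_i(t)$ indicate an actual transmission from queue $i$ in slot $t$. Let $a_i(t)$ be the delay of the transmitted packet, with $a_i(t)=0$ if there is none. Fix a set $U$ of queues.

The vector $a_U(t)$ can equal a given vector $a$ only if queue $i$ had an arrival at time $t-a_i$ for every $i\in U$ with $a_i\ge1$. This has probability at most $\prod_{i\in U:\,a_i\ge1}\lambda_i$, whatever the algorithm does. Hence
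\[
\Ent(a_U(t))\ge\sum_{i\in U}\E\sigma_i(t)\log(1/\lambda_i).
\]
On the other hand, we can specify $a_U(t)$ by giving $\sigma_U(t)$ and then coding each nonzero $a_i(t)$ with $g_{L_i}$. So
\[
\Ent(a_U(t))\le\Ent(\sigma_U(t))+\sum_{i\in U}\E\Big[\sigma_i(t)\log\frac1{g_{L_i}(a_i(t))}\Big].
\]
Average these inequalities over $t\le T$, using concavity of entropy. Let $T\to\infty$ along a sequence on which the average law of $\sigma(t)$ converges to some $\mu$. This $\mu$ does not depend on $U$, and it has mean $\lambda$ by \eqref{eq:thr}. From \eqref{eq:code} and the definition of $L_i$,
\[
\sum_{i\in U}\lambda_i\log(1/\lambda_i)-\Ent(\mu_U)\le\sum_{i\in U}\lambda_i\big(L_i+1+\log(2+L_i)\big).
\]
By \eqref{eq:HU}, this is the claim. \qed

\subsubsection{Step Two: Lower Bound for the Circuit Switched Network}

We prove Theorem \ref{thm:c}(a), and may assume $L<\infty$. Put
\[
\delta=\frac{\eps}{1+L},\qquad p=e^{-\delta}\ge1-\eps,\qquad q=1-p\ge\frac{\delta}{1+\delta}.
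\]
Fix an offset $u\in(0,\delta)$ and observe the network at the times $t_j=j\delta-u$, for $0\le j\le N$. Let $Z^j$ be the vector of real calls in progress at $t_j$, and let $\mu^j$ be its law; thus $Z^0=0$. Let $Y^j$ count those calls that are still in progress at $t_{j+1}$, and put $B^j=Z^{j+1}-Y^j$. Given all arrivals and the history up to $t_j$, the vector $Y^j$ is a $p$-thinning of $Z^j$. Write $K(y\mid z)$ for the thinning kernel.

Give a call counted in $B^j$ the label $a=\lfloor t_{j+1}-s\rfloor+1$, where $s$ is its arrival time. The label places $s$ in a specified interval of length one. It is at most twice the delay of the call. Let $B^j_{ia}$ count the calls of route $i$ with label $a$, and let $P$ be the law of the trajectory $\omega=(Y^j,(B^j_{ia})_{i,a})_{j<N}$.

\emph{An upper bound on relative entropy.} We claim that
\begin{equation}\label{eq:path}
P(\omega)\le\prod_jK(Y^j\mid Z^j)\prod_{j,i,a}\frac{\lambda_i^{B^j_{ia}}}{B^j_{ia}!}.
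\end{equation}
Given the arrivals, successive conditioning bounds the probability of $\omega$ by the first product. Also, $\omega$ is possible only if there are distinct arrivals in the intervals named by its labels. In that case there are at least $\prod B^j_{ia}!$ ordered lists of such arrivals. The expected number of such lists is at most $\prod\lambda_i^{B^j_{ia}}$, by the formula for the factorial moments of a Poisson process. Markov's inequality now proves \eqref{eq:path}.

Define a reference law $P_0$ with the same thinning steps, in which the $B^j_{ia}$ are Poisson with means $q\lambda_ig_L(a)$, independent of each other and of the past. By \eqref{eq:path},
\[
\KL(P\,\|\,P_0)\le Nq|\lambda|+\E\sum\log\frac1{q\,g_L(a)},
\]
where the sum runs over the labelled calls. Its terms are nonnegative, and all these calls are set up by time $N\delta$. So \eqref{eq:code} gives, uniformly in $u$ as $N\to\infty$,
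\begin{equation}\label{eq:up}
\KL(P\,\|\,P_0)\le Nq|\lambda|+N\delta|\lambda|\,(A+o(1)),\qquad A=L+3+\log(2+L)+\log(1/q).
\end{equation}

\emph{A lower bound on relative entropy.} Forget the labels. Under $P_0$, the vector $B^j$ has law $\Poi_{q\lambda}$ and is independent of the past. The chain rule and convexity give
\[
\KL(P\,\|\,P_0)\ge\sum_{j<N}\kappa_j,\qquad\text{where}\quad\kappa_j=\E\,\KL\big(\mathrm{law}(B^j\mid Y^j)\,\|\,\Poi_{q\lambda}\big).
\]
The relative entropy of the pair $(Y^j,B^j)$ with respect to $\Poi_{p\lambda}\otimes\Poi_{q\lambda}$ equals $\cH_{p\lambda}(\mu^j_p)+\kappa_j$. Adding the two coordinates cannot increase it, so it is at least $\cH_\lambda(\mu^{j+1})$. Since $\cH_\lambda(\mu^0)=|\lambda|$ and $\cH_\lambda(\mu^N)\ge0$, Lemma \ref{lem:thin} yields
\begin{equation}\label{eq:low}
|\lambda|+\KL(P\,\|\,P_0)\ge\sum_{j<N}\big[\cH_\lambda(\mu^j)-\cH_{p\lambda}(\mu^j_p)\big]\ge\frac q{1-\eps}\sum_{j<N}\cJ_{(1-\eps)\lambda}(\mu^j_{1-\eps}).
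\end{equation}

\emph{Conclusion.} Average $\mu^j$ over $j<N$ and over a uniform offset $u$. The result is the time average of the law of the calls in progress. Calls end at rate one each, so by \eqref{eq:thr} its mean tends to $\lambda$. Pass to a convergent subsequence in \eqref{eq:up} and \eqref{eq:low}, using convexity and lower semicontinuity of $\cJ$. We obtain
\[
J((1-\eps)\lambda)\le1+(\delta/q)A\le1+(1+\delta)A .
\]
Finally, $1/q\le2(1+L)/\eps$ and $\delta A=O(1)$. \qed

\subsubsection{Step Three: Algorithm for the Wireless Network}

We prove Theorem \ref{thm:w}(b) and (c). Let $x=(1+\eps)\lambda$, and let $\mu$ witness $h\in\cR(x)$.

\emph{Choice of the order.} For an order $\prec$ and $\sigma\sim\mu$, put
\begin{equation}\label{eq:share}
\eta_i(\prec)=x_i\log(e/x_i)-\Ent(\sigma_i\mid\sigma_j,\ j\prec i).
\end{equation}
If $U$ is an initial segment of $\prec$, then $\sum_{i\in U}\eta_i(\prec)=\cH_x(\mu_U)\le\sum_{i\in U}x_ih_i$. Given weights $w\ge0$, order the queues by decreasing weight. Summation by parts gives $\sum_iw_i\eta_i(\prec)\le\sum_iw_ix_ih_i$. By the separating hyperplane theorem, there is therefore a random order with $\E\,\eta_i(\prec)\le x_ih_i$ for every $i$. The algorithm uses this random order. A Bernoulli$(m)$ variable has entropy at most $m\log(e/m)$, and $\E m_i=x_i$. Hence
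\[
\E[m_i\log(m_i/x_i)]\le x_ih_i ,
\]
and Lemma \ref{lem:levels} applies to $X=m_i/x_i$ with $h=h_i$.

\emph{The cost of one decision.} Fix $m_i$ and put $b=(1-\gamma)(1-\lambda_i)$. The number $S$ of cells read, real or simulated, satisfies $\Pr(S\ge j)=(1-\gamma)b^{j-1}$ for $j\ge1$. A packet is found with probability $\lambda_i(1-\gamma)/(1-b)$. This varies continuously from $1$ to $0$ as $\gamma$ goes from $0$ to $1$, so the required $\gamma$ exists. With $r=m_i/\lambda_i$ we have
\begin{equation}\label{eq:coin}
\E S=\frac{1-\gamma}{1-b}=r,\qquad\E S^2=r\,\frac{1+b}{1-b}\le r(1+2r).
\end{equation}
The cells read are independent Bernoulli variables whatever the unread lengths are. So in every slot $\sigma$ has law $\mu$, and the numbers of cells read are independent of the scheduler's earlier information.

\emph{Proof of (b).} Fix tape $k$ of queue $i$, and write $\alpha=\alpha_{ik}$. Let $S$ now be the number of cells requested from this tape in a slot. At level $k$ we have $r\le2e^k$, so \eqref{eq:coin} gives
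\[
\E S=(1+\eps)\alpha,\qquad\E S^2\le2\alpha(1+4e^k).
\]
The tape gains a Bernoulli$(\alpha)$ number of cells per slot. Apply Lemma \ref{lem:drift} with $\beta=\eps\alpha$ and $v=11\alpha e^k$. The time average of the expected unread length is at most $6e^k/\eps$.

Each unread cell holds a packet with probability $\lambda_i$, and packets join this tape at rate $\lambda_i\alpha$. By Little's law their mean delay is at most $6e^k/(\eps\alpha)$. There are finitely many tapes, so $D_i<\infty$. Jensen's inequality on each tape and Lemma \ref{lem:levels} give
\[
L_i\le\sum_k\alpha_{ik}\log\frac{6e^k}{\eps\alpha_{ik}}\le h_i+\log(3+h_i)+\log(1/\eps)+5 .
\]

\emph{Proof of (c).} Put all cells of queue $i$ on one tape, and let $k^*=\lceil4(h_i+2)/\eps\rceil$. Read the tape when $k_i\le k^*$, and use only simulated cells otherwise. By Lemma \ref{lem:levels} and Markov's inequality, $\sum_{k>k^*}\alpha_{ik}\le\eps/4$. Therefore
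\[
\E S\ge(1+\eps)(1-\eps/4)\ge1+\eps/2,\qquad\E S^2\le2(1+4e^{k^*}).
\]
The tape gains one cell per slot, so Lemma \ref{lem:drift} gives $D_i\le11e^{k^*}/\eps\le\exp(4(h_i+3)/\eps)$. \qed

\subsubsection{Step Four: Algorithm for the Circuit Switched Network}

\emph{Proof of Theorem \ref{thm:c}(b) and (c).} Within a frame, $W$ gains calls on route $i$ at rate $c_i(W)$, whether they are real or fictitious. It loses them at rate $W_i$. These rates do not depend on the tapes or on the calls left over from earlier frames. So, given the past at the start of the frame, $W$ is a stationary Markov process with law $\mu$, independent of the remaining holding times of those calls. At most $M$ of them use links of route $i$. The expected time until the route is clear is thus at most $1+\log M=\eps\tau/4$.

Fix a tape of route $i$ that receives a fraction $\alpha$ of its calls. Let $b$ be the largest value of $c_i/x_i$ over the states in which this tape is read; note that $b\ge\alpha$. Let $S$ be the integral of the prescribed reading speed over the part of the frame in which the route is clear. The unread lengths at the starts of successive frames satisfy $\theta'=(\theta-S)_++\tau$. The speed has stationary mean $1+\eps$ and is at most $2b/\alpha$. Conditionally on the past, therefore,
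\[
(1+\eps/2)\tau\le(1+\eps)(1-\eps/4)\tau\le\E S\le2\tau,\qquad\E S^2\le4\tau^2b/\alpha .
\]
By Lemma \ref{lem:drift}, the average of $\E\theta$ is at most $5\tau b/(\eps\alpha)$. During a frame the unread length is at most $\theta+\tau$. By Little's law, the mean delay of the calls on this tape is at most
\begin{equation}\label{eq:tape}
1+\tau+\frac{5\tau b}{\eps\alpha}\le\frac{28(1+\log M)}{\eps^2}\cdot\frac b\alpha .
\end{equation}

For (c) we have $\alpha=1$ and $b=\nu_i/x_i=1/p_i(x)$. For (b), tape $k$ has $b\le e^k$. Apply Jensen's inequality on each tape, and then Lemma \ref{lem:levels} with $h_i=\E_\mu[(c_i/x_i)\log(c_i/x_i)]$. This gives
\[
L_i\le h_i+\log(3+h_i)+\log\frac{1+\log M}{\eps^2}+7 .
\]
The average of the $h_i$ with weights $\lambda_i/|\lambda|$ is $J(x)$, and concavity of the logarithm finishes the proof. \qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:c}(d).} Counting dummy calls, the calls in progress form the loss network $z(t)$ with offered rates $\nu$. Let $\mathcal G$ be its generator, and take norms in $L^2(\pi)$. Fix $i$ and put
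\[
f(z)=(\nu_i/\lambda_i)\one\{z+\be_i\in\Omega\},\qquad g=1+\eps-f .
\]
Then $g$ has mean zero and $\|g\|^2\le\|f\|^2=(1+\eps)^2/p_i(x)$. Let $w$ be the mean zero solution of $-\mathcal Gw=g$, so that $\|w\|\le t_{\rm rel}\|g\|$.

The unread length obeys $\dot\theta=g(z)-\eps+\xi$, where $0\le\xi\le f(z)$ and $\xi=0$ when $\theta>0$. Hence $X=\theta+w(z)$ is a martingale plus a drift at rate $\xi-\eps$. The quadratic variation of the martingale has stationary mean rate $2\langle w,g\rangle$. Compute $\frac{d}{dt}\E X^2$ and average over time, using $X^2\ge0$, $\theta\xi=0$ and the convergence of the law of $z(t)$ to $\pi$. The result is
\[
\eps\,\limsup_{T\to\infty}\frac1T\int_0^T\E\theta\,dt\le\langle|w|,f\rangle+\langle w,g\rangle\le2t_{\rm rel}\|f\|^2\le\frac{5t_{\rm rel}}{p_i(x)} .
\]
Little's law gives the claim. \qed

\section{Proofs of the Consequences}\label{sec:cons}

\subsection{Proofs of Corollaries \ref{cor:formula} \& \ref{cor:mean}}

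In the wireless model, Theorem \ref{thm:w}(a), with $U$ the set of all queues, gives $H(\lambda)\le L+\log(2+L)+2$. For the other direction let $\mu$ attain $H(x)$, where $x=(1+\eps)\lambda$. Fix any order, and put $h_i=\eta_i/x_i$ with $\eta_i$ as in \eqref{eq:share}. Conditioning reduces entropy, so $h\in\cR(x)$. The weighted average of the $h_i$ is $H(x)$. Theorem \ref{thm:w}(b) therefore gives
\[
L^*(\lambda)\le H(x)+\log(3+H(x))+\log(1/\eps)+5 .
\]
In the circuit switched model, Theorem \ref{thm:c}(a) and (b) give the analogous pair of bounds.

Now put $\Gamma=\log(8nM/(1-\rho))$ and $\eps=(1-\rho)/(4\Gamma)$. Apply Lemma \ref{lem:cont} of the Appendix at $\lambda$ and at $(1-\eps)\lambda$. It gives $F(\lambda)\le\Gamma$ and
\[
F((1+\eps)\lambda)-O(1)\le F(\lambda)\le F((1-\eps)\lambda)+O(1).
\]
The upper bounds then show that $L^*(\lambda)=O(\Gamma)$. Hence all error terms, in both directions, are $O(\log\Gamma+\log(1/\eps))$. This proves Corollary \ref{cor:formula}.

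For Corollary \ref{cor:mean}, note that $\bar H(\lambda)$ is the least $t$ with $(t,\dots,t)\in\cR(\lambda)$. The upper bound is Theorem \ref{thm:w}(c). The lower bound follows from Theorem \ref{thm:w}(a), since $L_i\le\log D_i$ and $\log(2+L_i)\le1+L_i$. \qed

\subsection{Proof of Theorem \ref{thm:routes}(a)}

Split each link $u$ into $C_u$ unit links. Let each arriving call choose one of them uniformly and independently on each link of its route. The load does not increase, because any schedule of the original network can be placed on the unit links by independent uniform injections. Give each one-link route a private second link, and merge identical routes. The schedules are now the matchings of a graph whose vertices are the links, and $M=2$.

Take $\eps=(1-\rho)/2$, so that $x=(1+\eps)\lambda$ has load at most $1-\eps$. By Theorem \ref{thm:c}(c), it suffices to bound $p_i=p_i(x)$ below in terms of $\eps$. We use the following theorem of Kahn and Kayll \cite{KK}. For every $\delta>0$ there is $A(\delta)$ such that any distribution \eqref{eq:pf} on the matchings of a graph, whose mean has load at most $1-\delta$, has all $\nu_i\le A(\delta)$.

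Increase $\nu_i$ by $t$. The new distribution is $(1-y)\pi+y\,\pi(\cdot\mid z_i=1)$, where $y=tp_i/(1+tp_i)$. Choose $t$ so that $y=\eps/2$. The new mean has load at most $1-\eps/2$, so $t\le A(\eps/2)$. Hence $p_i\ge\eps/(2A(\eps/2))$.

For a crossbar the graph is bipartite, and a classical exchange argument \cite{HL} gives an explicit bound. Let route $i$ join $u$ and $v$. Take a matching $X$ that misses $u$ and a matching $Y$ that misses $v$. The alternating path from $v$ enters the side of $u$ only along edges of $X$, so it avoids $u$. Exchanging $X$ and $Y$ along this path is a weight-preserving injection into the pairs whose first matching misses both $u$ and $v$. Therefore
\[
p_i\ge\pi(u\text{ free})\,\pi(v\text{ free})\ge\eps^2,
\]
and $D_i\le28(1+\log2)/\eps^4\le800/(1-\rho)^4$. \qed

\subsection{Proof of Theorem \ref{thm:routes}(b)}

We build a network in which a rigid part forces many routes of small rate to act together. Two known facts are needed.
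\begin{itemize}
\item[(E)] There are constants $\Delta$ and $\kappa>0$ and, for every $N$, a graph on $N$ vertices with degrees at most $\Delta$ in which every set $A$ of at most $N/2$ vertices has at least $\kappa|A|$ outgoing edges \cite{HLW}.
\item[(K)] Call $(\xi^1,\xi^2,\xi^3)\in(\{0,1\}^m)^3$ \emph{mixed} if in no coordinate are the three bits equal. Suppose $f:\{0,1\}^m\to\{0,1\}$ is constant on a fraction $\gamma$ of the $6^m$ mixed triples. Then for some $j$, it differs from $\xi\mapsto\xi_j$ or from $\xi\mapsto1-\xi_j$ on a fraction $O(\gamma)$ of its inputs \cite{Kalai,FKN}; see \cite[Section 2.5]{OD}.
\end{itemize}

\emph{A Boolean formula.} For each mixed triple create three variables, labelled by its three members. Let $V$ be the set of variables and $\xi(v)$ the label of $v$. Then $|V|=3\cdot6^m$, and each label is carried by $3^{m+1}$ variables. For each triple, two clauses require that its variables are not all equal. On the variables with a given label place a graph as in (E), and for each edge let two clauses require that its ends are equal. Each variable occurs in at most $2\Delta+2$ clauses. For each $j\le m$, the assignment $v\mapsto\xi(v)_j$ satisfies all clauses.

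Suppose an assignment violates $b$ clauses. Let $f(\xi)$ be the majority value among the variables with label $\xi$. By (E), at most $b/\kappa$ variables disagree with $f$. So $f$ is constant on at most $b+b/\kappa$ mixed triples. By (K),
\begin{equation}\label{eq:rigid}
\text{for some $j$, the assignment differs from }\xi(\cdot)_j\text{ or from }1-\xi(\cdot)_j\text{ in }O(b)\text{ variables.}
\end{equation}

\emph{The network.} All capacities are one. Put $K=2\Delta+3$. Each variable has links $r_1,\dots,r_{2K}$, further links $t_1,\dots,t_{2K}$ called \emph{tips}, and the \emph{ring routes} $\{r_l,r_{l+1},t_l\}$, with indices modulo $2K$. At most $K$ of these routes can be active, and equality requires all the odd ones or all the even ones. Call the variable \emph{true} in the first case, \emph{false} in the second, and \emph{defective} otherwise. Call the even tips positive and the odd tips negative. The ring of a true variable leaves only its positive tips available, and that of a false variable only its negative tips.

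Reserve one positive tip $v^+$ and one negative tip $v^-$ of each variable $v$. Give each occurrence of a literal its own tip of the matching sign among the rest. Each clause has a link of its own and, for each of its literals, a route made of that link and the literal's tip.

Finally, number the variables of each label from $1$ to $3^{m+1}$. If $\xi(v)_j=1$, let $v'$ be the variable with the same number whose label differs from $\xi(v)$ only in coordinate $j$. Add the \emph{light route} $\{v^+,(v')^-\}$, said to have direction $j$.

For each $j$ there is a schedule $z^j$ that sets every ring according to $\xi(v)_j$, uses one route of every clause, and uses all $|V|/2$ light routes of direction $j$. For $r<1$ put
\[
\lambda^r=\frac rm\sum_jz^j ,
\]
and discard the routes of rate zero. The load is at most $r$, and $|\lambda^r|=O(|V|)$.

\emph{The entropy bound.} Let $z$ have any law $\mu$ with mean $\lambda^r$. The expected number of active ring routes is $rK|V|$, so the expected number of defective variables is at most $(1-r)K|V|$. Each clause link is idle with probability $1-r$. Assign defective variables the value false. A clause whose link is busy and whose variables are not defective is satisfied. Hence the expected number of violated clauses is $O((1-r)|V|)$.

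By \eqref{eq:rigid}, there are a random index $j$ and a random set $V'$, with $\E|V'|=O((1-r)|V|)$, such that outside $V'$ no variable is defective and the assignment agrees with $\xi(\cdot)_j$ throughout or with $1-\xi(\cdot)_j$ throughout. An active light route that avoids $V'$ joins a true variable to a false one, so it has direction $j$. At most $2|V'|$ active light routes meet $V'$. Let $N_l$ count the active light routes of direction $l$. Then
\[
\E_\mu\max_lN_l\ge r|V|/2-2\,\E|V'|\ge|V|/4
\]
for all $r\in[r_1,1)$, where $r_1\in[1/2,1)$ is an absolute constant.

Under $\Poi_{\lambda^r}$, each $N_l$ is Poisson with mean $r|V|/(2m)$. So the expectation of $m^{\max_lN_l}$ under this law is at most $me^{|V|/2}$. The variational inequality for relative entropy gives
\[
\cH_{\lambda^r}(\mu)\ge\frac{|V|}4\log m-\frac{|V|}2-\log m .
\]
Thus $J(\lambda^r)\ge H(\lambda^r)\ge c'\log m-O(1)$ for $r\in[r_1,1)$, with an absolute constant $c'>0$.

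Take $\rho_0=(1+r_1)/2$ and $\lambda=\lambda^{\rho_0}$, and define $\eps$ by $(1-\eps)\rho_0=r_1$. Theorem \ref{thm:c}(a) gives $L\ge(c'/3)\log m-O(1)$ for every algorithm. Theorem \ref{thm:w}(a) gives the same bound in slotted time. Since $\log n=O(m)$, the claim follows for large $m$. \qed

\section{Discussion}\label{sec:disc}

In \cite{JW,RSS,SS} the product-form distribution is a device for reaching full throughput with local decisions. The results above give it a second role. In the wireless model it is the best distribution of schedules for geometric mean delay, and its entropy determines that delay. In the circuit switched model its acceptance probabilities bound the mean delay of every route. To obtain these bounds, the random choices must be made with the arrival record itself. If a route made requests at a fixed rate by an independent clock, then a route of small rate $\lambda_i$ would be served only about once in $1/\lambda_i$ time units.

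Three limitations should be stated. First, the sharp formulas concern the geometric mean. For the ordinary mean, Corollary \ref{cor:mean} loses a power of order $1/\eps$, and a characterization up to an absolute power remains open. Second, the formulas describe the dependence on the network and do not determine the best power of $1/(1-\rho)$. For the slotted switch, \cite{NMC,SWZ,AW} give better dependence on the load than our general bounds. We do not know the optimal exponent for the crossbar of Theorem \ref{thm:routes}(a).

Third, our algorithms use the arrival rates, and except for the distributed version they need samples from $\mu$. In view of \cite{STT}, one should not expect efficient implementations on all graphs. The distributed version pays a relaxation time instead, as Theorem \ref{thm:c}(d) shows. It would be valuable to know on which networks a myopic distributed algorithm can match $H$ or $J$.

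\appendix
\section{A Continuity Lemma}

\begin{lemma}\label{lem:cont}
Let $F$ be $H$ or $J$. Let $x$ have load $r\in[1/4,1)$, and put $\Gamma=\log(8nM/(1-r))$. Then $F(x)\le\Gamma$, and for $0\le\eta\le(1-r)/2$,
\[
F((1+\eta)x)\le F(x)+\frac{5\eta\Gamma}{1-r}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a distribution on $\Omega$ with mean $x/r$, and let $r\le s<1$. Let $Y$ be the $s$-thinning of $z\sim\mu$. Its law $\mu_s$ has mean $\kappa x$ with $\kappa=s/r\ge1$, and its birth rates are
\[
c_i(y)=\frac s{1-s}\,\E[z_i-y_i\mid Y=y]\le\frac M{1-s}.
\]
Since $\Omega$ contains the unit vectors, $|x|\ge r\ge1/4$. Lemma \ref{lem:thin} and Jensen's inequality give
\[
\cH_x(\mu_s)\le\cJ_x(\mu_s)\le\kappa\sum_ix_i\log\frac M{(1-s)x_i}\le\kappa|x|\log\frac{4nM}{1-s}.
\]
Taking $s=r$ proves the first claim.

For the second, take $s=(1+r)/2$. Then $(1-r)/2\le\kappa-1$ and $\kappa\le5/2$, so both functionals of $\mu_s$ are at most $\frac52|x|\Gamma$. Mix a minimizer for $F(x)$ with $\mu_s$, giving the latter weight $\eta/(\kappa-1)\le2\eta/(1-r)$. The mixture has mean $(1+\eta)x$. By convexity, its functional relative to $x$ is at most $|x|\big(F(x)+5\eta\Gamma/(1-r)\big)$. Replacing the reference $x$ by the mean $(1+\eta)x$ can only lower this value.
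\end{proof}

\end{document}
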